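\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Cr}{\widetilde{C}}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\title{Unknotting tunnels and Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, over any field, only finitely many knots of tunnel number one have Khovanov homology of a given rank. The corresponding statement is false for tunnel number two. The rank is at least exponential in the genus one bridge number and doubly exponential in the depth of a tunnel, and torus knots show that the second bound has the right order. The proofs rest on an inequality among Khovanov ranks which is modeled on the Fricke relation for traces in $\mathrm{SL}_2$.
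\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\FF$. Khovanov \cite{Kh1,Kh2} attaches to a knot $K\subset S^3$ two bigraded vector spaces which categorify the Jones polynomial, a reduced one and an unreduced one. We write $r(K)$ and $u(K)$ for their respective dimensions. One would like to know to what extent a knot with small homology must be simple. Kronheimer and Mrowka \cite{KM} showed that $r(K)=1$ only for the unknot, and Baldwin and Sivek \cite{BaS} that $r(K)=3$ only for the trefoils. For larger ranks no such list can exist: there are infinite families of knots with identical Khovanov homology \cite{W,HW}.

For torus knots much more is understood. Gorsky, Oblomkov, Rasmussen and Shende \cite{GORS} conjectured, and Ma \cite{Ma} proved using the computation of Mellit \cite{Me}, that the HOMFLY homology $\hH_{T(m,n)}$ comes from the representation $L_{m/n}$ of the rational Cherednik algebra. This representation can be built up from the trivial one by following the Euclidean algorithm for $m/n$.

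The Euclidean algorithm has a topological generalization. Recall that an \emph{unknotting tunnel} for $K$ is an arc with ends on $K$ such that the exterior of their union is a handlebody, and that a nontrivial knot admitting one has \emph{tunnel number one}. This class contains the torus knots, the two-bridge knots, all $(1,1)$ knots and the Berge knots, as well as hyperbolic knots with genus two splittings of arbitrarily large Hempel distance. Cho and McCullough \cite{CM1} proved that every tunnel is reached from the trivial one by a unique sequence of rational tangle replacements. For the middle tunnel of $T(m,n)$ the sequence is given by the continued fraction of $m/n$ \cite{CM3}. We show here that Khovanov homology grows at every step of every such sequence, and deduce:

\begin{theorem}\label{thm:finite}
For every field $\FF$ and every $N$, there are only finitely many tunnel number one knots $K$ with $r(K)\le N$.
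\end{theorem}

In particular, Khovanov homology determines a knot of this class up to finite ambiguity. By Rasmussen's spectral sequence \cite{R2}, so does the dimension of the reduced HOMFLY homology. The proof gives an algorithm which lists the knots in question, so their crossing number, genus and volume are bounded by a computable function of the rank.

The hypothesis is optimal. Kanenobu's knots \cite{Ka} have three bridges, hence tunnel number at most two, and infinitely many of them share the same Khovanov homology \cite{W}. The closest earlier result known to us concerns $(1,1)$ knots. For these the rank of knot Floer homology is the number of intersection points in a reduced genus one diagram \cite{R1}, so finiteness follows from Dowlin's spectral sequence \cite{D}. However, tunnel number one knots can be arbitrarily far from being $(1,1)$ knots \cite{JT}. Our argument uses no Floer theory.

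The growth can be quantified. Let $\br(K)$ be the bridge number, and let $\br_1(K)$ be the least $b\geq 1$ for which $K$ has a $b$-bridge position with respect to an unknotted torus. The \emph{depth} of a tunnel is recalled in Section \ref{sec:tunnels}. Let $P_0=0$, $P_1=1$, $P_{d+1}=2P_d+P_{d-1}$ be the Pell numbers, which grow like $(1+\sqrt2)^d$.

\begin{theorem}\label{thm:bounds}
Let $K$ be a nontrivial knot with an unknotting tunnel of depth $d$. Then over any field
$$r(K)\ge 2\br(K)-1,\qquad r(K)\ge 3^{\br_1(K)},\qquad r(K)\ge 3^{P_d}.$$
\end{theorem}

The Hempel distance of the splitting defined by a tunnel is at most $d+1$ \cite[Sec.~3]{CM2}. Thus the distance is bounded by a constant plus $\log_{1+\sqrt2}\log_3 r(K)$. That the dependence on depth is correct can be read off from $L_{m/n}$:

\begin{proposition}\label{prop:sharp}
For $\FF=\QQ$ and $d\geq 1$, the least value of $r(K)$ among knots having a tunnel of depth $d$ lies between $3^{P_d}$ and $3^{P_{d+2}}$.
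\end{proposition}

Both theorems come from a statement about arbitrary knots. Let $T$ be a tangle of two arcs in the exterior of a ball. Closing up each arc separately by a trivial arc in the ball gives two knots $A$ and $B$.

\begin{theorem}\label{thm:fricke}
If two distinct rational fillings of $T$ are knots $K$ and $K'$, then
$$r(K)+r(K')\ \ge\ r(A)\,u(B)\ \ge\ r(A)\,(r(B)+1).$$
\end{theorem}

In characteristic two we have $u=2r$ \cite{Sh}, and the first inequality reads
$$u(K)+u(K')\ge u(A)\,u(B).$$
This should be compared with the Fricke relation $\tr(ab)+\tr(ab^{-1})=\tr(a)\tr(b)$. Our way of propagating it through the tree of tunnels imitates Bowditch's proof of Fibonacci growth for Markoff maps \cite{Bo}. The product on the right comes from the link splitting spectral sequence of Batson and Seed \cite{BS}. The other ingredient is a convexity property of the rank as a function of the filling slope. This was suggested by the linearity of the Khovanov multicurves of Kotelskiy, Watson and Zibrowius \cite{KWZ} (see also \cite{KLMWZ}), but we give a direct proof valid over any field.

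All our results concern total ranks. In particular, we do not compute the Khovanov homology of torus knots, and we do not know whether the first bound in Theorem \ref{thm:bounds} can be made exponential.

Theorem \ref{thm:fricke} is proved in Section \ref{sec:fillings}, after some preparation in Section \ref{sec:ranks}. Theorems \ref{thm:finite} and \ref{thm:bounds} are proved in Sections \ref{sec:tunnels} and \ref{sec:bounds}, and Proposition \ref{prop:sharp} in Section \ref{sec:torus}.

\vspace{2mm}\noindent{\bf Conventions.}
Homology has coefficients in $\FF$, and grading shifts are suppressed throughout. Knots, tangles and disks are considered up to isotopy.

\section{Ranks of Khovanov homology}\label{sec:ranks}

In this section we recall the properties of Khovanov homology which we will use, and derive a reduced form of the Batson--Seed inequality.

\subsection{The reduced complex}
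Let $C(L)$ be the Khovanov complex of a link diagram, and let $u(L)$ be the dimension of its homology. A point $p$ on the diagram gives a chain map $x_p$ with $x_p^2=0$, and $C(L)$ is free over $\FF[x_p]/(x_p^2)$. The reduced complex is
$$\Cr(L,p)=C(L)/x_pC(L).$$
The dimension $r(L,p)$ of its homology depends only on $L$ and on the component containing $p$. The following facts are standard.
\begin{enumerate}
\item We have $u(L)\le 2r(L,p)$.
\item The rank $r$ is multiplicative under connected sum at the marked point.
\item For a knot, the graded Euler characteristic of $\Cr$ is the Jones polynomial $V_K$. Hence $r(K)$ is odd, since $V_K(1)=1$, and $r(K)\ge |V_K(-1)|=\det K$.
\item If $q$ lies on the same component as $p$, then $x_q$ acts by zero on the homology of $\Cr(L,p)$.
\end{enumerate}
For (4), recall that moving $q$ past a crossing changes $x_q$ by a sign, up to a homotopy given by the reversed saddle at that crossing \cite{BS,BLS}. This homotopy commutes with $x_p$, so $x_q\simeq\pm x_p=0$ on the reduced complex.

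\subsection{Differential modules}
The next lemma will be used twice.

\begin{lemma}\label{lem:smith}
Let $M$ be a finitely generated free $\FF[y]$-module with an endomorphism $D$ such that $D^2=0$. Put $h_k=\dim H(M/y^kM,D)$. If $h_1$ is odd, then $h_{k+1}\ge h_k+1$ for all $k\ge1$.
\end{lemma}

\begin{proof}
We may localize at the prime $(y)$. The kernel of $D$ is a direct summand of $M$. Putting the injection $M/\ker D\to\ker D$ into Smith normal form splits $M$ into $s$ summands of rank one with $D=0$, and summands of rank two of the form $e\mapsto y^{l_i}e'$ with $l_i\ge0$. Therefore
$$h_k=ks+2\sum_i\min(k,l_i).$$
Since $h_1$ is odd, we have $s\ge1$.
\end{proof}

\begin{corollary}\label{cor:ur}
For any knot, $u(K)\ge r(K)+1$.
\end{corollary}

\begin{proof}
Consider Lee's deformation \cite{Lee} of $C(K)$, built from the Frobenius algebra $\FF[x,t]/(x^2-t)$ over $\FF[t]$. It is finitely generated and free over $\FF[y]$, where $y=x_p$ and $y^2=t$. Its quotients by $y$ and by $y^2$ are $\Cr(K,p)$ and $C(K)$. Now apply Lemma \ref{lem:smith}.
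\end{proof}

\subsection{Link splitting}

\begin{theorem}[\cite{BS}]\label{thm:BS}
If $L$ has components $K_1,\ldots,K_l$, then $u(L)\ge\prod_i u(K_i)$ over any field.
\end{theorem}

\begin{corollary}\label{cor:BS}
If $L$ has two components $A$ and $B$, and $p\in A$, then $r(L,p)\ge r(A)\,u(B)$.
\end{corollary}

\begin{proof}
Let $L_k$ be the connected sum of $k$ copies of $L$ at $p$. Its components are $A^{\#k}$ and $k$ copies of $B$. By Theorem \ref{thm:BS} and Corollary \ref{cor:ur},
$$2\,r(L,p)^k\ \ge\ u(L_k)\ \ge\ u(A^{\#k})\,u(B)^k\ \ge\ r(A)^k\,u(B)^k.$$
Take $k$-th roots and let $k\to\infty$.
\end{proof}

\section{Rational fillings}\label{sec:fillings}

In this section we fix $T$, $A$ and $B$ as in Theorem \ref{thm:fricke}, and study the rank as a function of the filling.

\subsection{Slopes}
A \emph{slope} is an isotopy class of curves on the boundary sphere of $T$ with two of the four endpoints on each side. As usual we identify slopes with primitive vectors $\pm v\in\ZZ^2$, and call two slopes \emph{adjacent} if they form a basis. A slope $v$ bounds a disk in the ball. Let $T(v)$ be the link obtained by inserting the rational tangle whose two strands are separated by this disk.

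The three nonzero classes in $(\ZZ/2)^2$ correspond to the three ways of pairing the endpoints. For $v$ in one of these classes, $T(v)$ is a link with components $A$ and $B$, and we call $v$ a \emph{link slope}. In the other two classes $T(v)$ is a knot, and we call $v$ a \emph{knot slope}. If $v$ and $w$ are adjacent, then $v$, $w$ and $v+w$ lie in three different classes, and the slopes adjacent to $v$ are exactly the $w+kv$ with $k\in\ZZ$.

\begin{definition}
Let $\sS$ be the graph whose vertices are the knot slopes and whose edges join adjacent slopes.
\end{definition}

If $w$ is a neighbor of $v$ in $\sS$, then $w+v$ is a link slope. Thus the neighbors of $v$ in $\sS$ are the $w+2jv$ with $j\in\ZZ$.

\begin{lemma}\label{lem:connected}
The graph $\sS$ is connected.
\end{lemma}

\begin{proof}
By the Euclidean algorithm, any two slopes are joined by a chain of adjacent slopes. If $v$ is a link slope, the slopes $w+kv$ adjacent to it are all knot slopes, and consecutive ones are adjacent to each other. So each link slope in the interior of a chain can be bypassed within $\sS$.
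\end{proof}

\subsection{Convexity}
Let $p$ be an endpoint of the arc of $T$ which closes up to $A$. We write
$$f(v)=r(T(v),p),\qquad \Pi=r(A)\,u(B).$$

\begin{lemma}\label{lem:edge}
If $v$ and $w$ are neighbors in $\sS$, then $f(v)+f(w)\ge\Pi$.
\end{lemma}

\begin{proof}
In a suitable diagram, $T(v)$ and $T(w)$ are the two resolutions of a crossing of $T(v+w)$. The skein exact sequence gives $f(v)+f(w)\ge f(v+w)$. As $v+w$ is a link slope, Corollary \ref{cor:BS} gives $f(v+w)\ge\Pi$.
\end{proof}

\begin{lemma}\label{lem:twist}
If $v$ and $w$ are neighbors in $\sS$ and $j\ne0$, then
$$f(w)+f(w+2jv)\ \ge\ 2f(v)+2|j|-2.$$
\end{lemma}

\begin{proof}
Put $k=2|j|$. Choose a diagram in which the tangle of slope $v$ consists of a cup and a cap; call this tangle $E$. We can arrange that one of the slopes $w$, $w+2jv$ gives the identity braid $I$ on two strands and the other gives $k$ positive half twists. Let $q$ be a point on the arc of $E$ not containing $p$. The complex of $k$ half twists is homotopy equivalent to
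$$I\longrightarrow E\xrightarrow{\,x_p-x_q\,}E\xrightarrow{\,x_p+x_q\,}E\xrightarrow{\,x_p-x_q\,}\cdots\longrightarrow E,$$
with $k$ copies of $E$, the first arrow being the saddle. This is the standard Gaussian elimination \cite{BN}; see also \cite{CK}. The equivalence is local and commutes with $x_p$. We may therefore glue in $T$ and set $x_p=0$. The copies of $E$ then form a subcomplex $Z$, and the long exact sequence gives
\begin{equation}\label{eq:Z}
f(w)+f(w+2jv)\ge\dim H(Z).
\end{equation}

The complex $Z$ consists of $k$ copies of $\Cr=\Cr(T(v),p)$ joined by the maps $\pm x_q$. Let $\partial$ be the differential of $\Cr$, and let $x'$ act by $(-1)^ix_q$ in homological degree $i$. Then $x'$ anticommutes with $\partial$ and has square zero. After changing the signs of some summands we have
$$Z=M/y^kM,\qquad M=\Cr\otimes\FF[y],\qquad D=\partial+yx'.$$
In the notation of Lemma \ref{lem:smith}, $h_1=f(v)$. Since $T(v)$ is a knot, this number is odd and $x_q$ acts by zero on $H(\Cr)$. The complex $M/y^2M$ is the cone of $x_q$, so $h_2=2f(v)$. The lemma now gives $\dim H(Z)=h_k\ge2f(v)+k-2$, and we conclude by \eqref{eq:Z}.
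\end{proof}

Thus $f$ is convex along every path in $\sS$ without backtracking. One small value of $f$ then forces growth in all directions.

\begin{proposition}\label{prop:proper}
Suppose that $\sigma$ is a knot slope with $2f(\sigma)<\Pi$. Then:
\begin{enumerate}
\item every knot slope $\tau\neq\sigma$ satisfies $f(\tau)\ge\Pi-f(\sigma)$;
\item for each $N$, only finitely many knot slopes $\tau$ satisfy $f(\tau)\le N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\varepsilon=\Pi-2f(\sigma)\ge1$. By Lemma \ref{lem:connected} there is a shortest path $\sigma=v_0,v_1,\ldots,v_t=\tau$ in $\sS$. Lemma \ref{lem:edge} gives $f(v_1)-f(v_0)\ge\varepsilon$. For $0<i<t$ the slopes $v_{i-1}$ and $v_{i+1}$ are distinct neighbors of $v_i$, so Lemma \ref{lem:twist} gives
$$f(v_{i+1})-f(v_i)\ge f(v_i)-f(v_{i-1}).$$
Hence $f$ increases by at least $\varepsilon$ along each edge of the path. In particular $f(\tau)\ge f(\sigma)+\varepsilon$, which is (1).

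If $f(\tau)\le N$, it follows that $t\le N$ and that $f(v_i)\le N$ for all $i$. By Lemma \ref{lem:twist}, each vertex $v$ has only finitely many neighbors with $f\le N$: if $w$ is any one neighbor of $v$, they are among the $w+2jv$ with $2|j|\le N+f(w)$. So there are finitely many possible paths, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fricke}]
If $r(K)$ and $r(K')$ are both at least $\Pi/2$, the first inequality is clear. Otherwise it is Proposition \ref{prop:proper}(1). The second inequality is Corollary \ref{cor:ur}.
\end{proof}

\begin{example}
Suppose that changing some crossing of $K$ gives the unknot, and let $A$ and $B$ be the components of the oriented resolution of that crossing. Then $r(K)\ge r(A)\,u(B)-1$.
\end{example}

\section{The tree of tunnels}\label{sec:tunnels}

In this section we review the theory of Cho and McCullough and prove Theorem \ref{thm:finite}.

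\subsection{Disks and tangles}
Let $H\subset S^3$ be the unknotted handlebody of genus two. By a \emph{disk} we mean a nonseparating properly embedded disk in $H$. Cutting $H$ along a disk $\tau$ leaves a solid torus, whose core is a knot $K_\tau$, and the arc dual to $\tau$ is an unknotting tunnel for $K_\tau$. In this way tunnels correspond to orbits of disks under the Goeritz group $\gG$ of orientation preserving mapping classes of $(S^3,H)$. We abbreviate $r(K_\tau)$ to $r(\tau)$.

A disk $\pi$ is \emph{primitive} if $\partial\pi$ meets the boundary of some disk in the complementary handlebody transversely in a single point. In this case $K_\pi$ is the unknot, so $r(\pi)=1$. The \emph{depth} of $\tau$ is the least number of steps in a chain of disks, each disjoint from the next, leading from a primitive disk to $\tau$.

A \emph{pair} $\mu=\{\lambda,\rho\}$ consists of two disjoint nonisotopic disks. It exhibits $H$ as a ball with two $1$-handles attached. The cores of the handles form a tangle $T_\mu$ in the exterior of the ball, and its two arcs close up to $K_\lambda$ and $K_\rho$. Every slope of $T_\mu$ spans a properly embedded $2$-cell in the ball, which separates $H$ exactly when the slope is a link slope. Thus the knot slopes of $T_\mu$ are the same as the disks $\tau\notin\mu$ disjoint from $\mu$. We call these the \emph{slope disks} of $\mu$. For a slope disk we have
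$$T_\mu(\tau)=K_\tau,$$
since the left side crosses $\lambda$ and $\rho$ once each and meets each of the two balls of $H\setminus(\lambda\cup\rho\cup\tau)$ in a trivial arc.

\begin{theorem}[{\cite[Thm.~13.2]{CM1}; see also \cite[Secs.~1--2]{CM2}}]\label{thm:CM}
Let $\tau$ be a disk such that $K_\tau$ is nontrivial. There are pairs $\mu_0,\ldots,\mu_n$ and slope disks $\tau_i$ of $\mu_i$, with $\tau_n=\tau$, which have the following properties.
\begin{enumerate}
\item Both disks of $\mu_0$ are primitive, and $\tau_0$ is the upper or the lower tunnel of a nontrivial two-bridge knot. This tunnel determines the $\gG$-orbit of $(\mu_0,\tau_0)$.
\item For $i\ge1$ one can write $\mu_{i-1}=\{\lambda_i,\sigma_i\}$ in such a way that
$$\mu_i=\{\lambda_i,\tau_{i-1}\}\qquad\text{and}\qquad\tau_i\ne\sigma_i.$$
\end{enumerate}
\end{theorem}

This is the \emph{cabling sequence} of $\tau$. Note that $\sigma_i$ is itself a slope disk of $\mu_i$, and that each of $\lambda_i$, $\sigma_i$ either belongs to $\mu_0$ or is one of $\tau_0,\ldots,\tau_{i-2}$.

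\subsection{Growth along a cabling sequence}

\begin{proposition}\label{prop:growth}
In any cabling sequence we have $r(\tau_0)\ge3$ and, for $i\ge1$,
\begin{equation}\label{eq:growth}
r(\tau_i)\ \ge\ r(\tau_{i-1})\,r(\lambda_i)+r(\tau_{i-1})-r(\sigma_i)\ \ge\ r(\tau_{i-1})\,r(\lambda_i)+2.
\end{equation}
Moreover, for $i\geq 1$ and any $N$, the pair $\mu_i$ has only finitely many slope disks $\tau'$ with $r(\tau')\le N$.
\end{proposition}

\begin{proof}
A nontrivial two-bridge knot has determinant at least $3$, so $r(\tau_0)\ge3$. Let $i\ge1$ and assume \eqref{eq:growth} for smaller indices, so that
$$1<r(\tau_0)<\cdots<r(\tau_{i-1}).$$
Since $\sigma_i$ is primitive or is one of $\tau_0,\ldots,\tau_{i-2}$, we have $r(\sigma_i)<r(\tau_{i-1})$. Both numbers are odd, so they differ by at least $2$.

Apply Section \ref{sec:fillings} to $T_{\mu_i}$, taking $A=K_{\tau_{i-1}}$ and $B=K_{\lambda_i}$. By Corollary \ref{cor:ur},
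$$\Pi\ \ge\ r(\tau_{i-1})\,(r(\lambda_i)+1)\ \ge\ 2r(\tau_{i-1})\ >\ 2r(\sigma_i).$$
So Proposition \ref{prop:proper} applies with $\sigma=\sigma_i$. As $\tau_i\ne\sigma_i$, its first part gives \eqref{eq:growth}. Its second part gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Suppose $r(K)\le N$, and take the cabling sequence of a tunnel of $K$. By \eqref{eq:growth}, $r(\tau_i)\le N$ for all $i$, and $2n+3\le N$.

The two-bridge knot $K_{\tau_0}$ has determinant at most $N$. There are finitely many such knots, so by Theorem \ref{thm:CM}(1) we may act by $\gG$ to bring $(\mu_0,\tau_0)$ into a fixed finite set. Once the sequence is known up to $(\mu_{i-1},\tau_{i-1})$, there are two choices for $\mu_i$, and then finitely many for $\tau_i$ by Proposition \ref{prop:growth}. Since $n$ is bounded, there are finitely many possibilities for $\tau_n$, and hence for $K$.
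\end{proof}

\begin{remark}
The proof of Proposition \ref{prop:proper} confines each $\tau_i$ to an explicit finite set of slopes, found by computing the ranks of finitely many knots. This is the algorithm mentioned in the introduction.
\end{remark}

\begin{remark}
The essential point is that the previous step of the sequence supplies a slope $\sigma_i$ with $2f(\sigma_i)<\Pi$. For an arbitrary tangle there need be no such slope. For example, if $T$ has the unlink as a filling then $\Pi=2$. Such tangles, which arise from twisting the band of a band sum, give the infinite families of \cite{HW}.
\end{remark}

\section{Bridge numbers and depth}\label{sec:bounds}

In this section we prove the three inequalities of Theorem \ref{thm:bounds}. We fix a cabling sequence with $K=K_{\tau_n}$.

\begin{definition}
The \emph{weight} of a disk in the sequence is defined by $\omega=0$ on $\mu_0$, by $\omega(\tau_0)=1$, and by $\omega(\tau_i)=\omega(\tau_{i-1})+\omega(\lambda_i)$ for $i\ge1$.
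\end{definition}

From \eqref{eq:growth} we obtain by induction
\begin{equation}\label{eq:weight}
r(\tau_i)\ge3^{\omega(\tau_i)}.
\end{equation}

\subsection{The bridge number}

\begin{proposition}
We have $r(K)\ge2\br(K)-1$.
\end{proposition}

\begin{proof}
The inequality holds for the unknot and for $K_{\tau_0}$. For $i\ge1$, put $a=\br(K_{\tau_{i-1}})$ and $b=\br(K_{\lambda_i})$. The Tunnel Leveling Addendum of \cite{CM2} says that $\br(K_{\tau_i})$ is either $a+b$ or $a$. Using \eqref{eq:growth}, the inequality $xy\ge x+y-1$ for $x,y\ge1$, and induction, we find
$$r(\tau_i)\ \ge\ r(\tau_{i-1})+r(\lambda_i)+1\ \ge\ 2(a+b)-1,$$
as required.
\end{proof}

Equality holds for $T(2,3)$ and $T(3,4)$.

\subsection{The genus one bridge number}
By \eqref{eq:weight} it is enough to show that $\br_1(K)\le\omega(\tau_n)$. We adapt to Heegaard tori the efficient cabling construction which \cite{CM2} carries out for bridge spheres.

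A \emph{height function} is a map $S^3\to[-1,1]$ whose interior level sets are parallel unknotted tori and whose extreme level sets are the two core circles. Suppose that a knot misses the cores, and that the height restricts to a Morse function on it with $b$ minima. Raising the maxima and lowering the minima then shows that $\br_1\le b$.

The spine of $H$ dual to a pair $\{\lambda,\rho\}$ is a wedge of two loops. The loop missing $\lambda$ is $K_\lambda$, and the loop missing $\rho$ is $K_\rho$. If $\tau$ is a slope disk of the pair, the spine dual to $\{\lambda,\rho,\tau\}$ is a theta curve, with vertices $z,z'$ and with edges $e_\lambda,e_\rho,e_\tau$ crossing the respective disks. Collapsing one of these edges gives the wedge dual to the other two disks.

\begin{definition}
The ordered pair $(\lambda,\rho)$ has \emph{type} $(a,b)$ if its wedge can be positioned, with respect to some height function, so that all four ends descend from the vertex, and so that away from the vertex the height is Morse with $a$ minima on $K_\lambda$ and $b$ minima on $K_\rho$.
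\end{definition}

In this case $\br_1(K_\lambda)\le a$ and $\br_1(K_\rho)\le b$.

\begin{lemma}\label{lem:start}
A pair $(\lambda,\rho)$ with a primitive slope disk $\pi$ has type $(1,1)$.
\end{lemma}

\begin{proof}
Cutting $H$ along $\pi$ gives an unknotted solid torus $V$. Let $W$ be the complementary solid torus. A disk outside $H$ whose boundary meets $\partial\pi$ once shows that the arc $e_\pi\cap W$ is boundary parallel in $W$. The disks $\lambda$ and $\rho$ cut $V$ into two balls, each of which meets the theta curve in an unknotted tripod. We may therefore identify $V$ with $S^1\times D^2$ so that $e_\lambda\cup e_\rho$ is the circle $S^1\times\{1/2\}$ and $e_\pi\cap V$ is $\{\pm1\}\times[1/2,1]$.

It follows that there is a height function for which $e_\lambda\cup e_\rho$ is level, while $e_\pi$ descends from both of its ends to a single minimum. Slide the ends of $e_\lambda$ and $e_\rho$ at $z'$ along $e_\pi$ to $z$, and tilt these two edges so that they descend from $z$. The result is the wedge of $(\lambda,\rho)$. Each loop runs once along $e_\pi$, and so has one minimum.
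\end{proof}

\begin{lemma}\label{lem:step}
Suppose that $(\lambda,\rho)$ has type $(a,b)$ and that $\tau$ is a slope disk. Then $(\tau,\rho)$ has type $(a+b,b)$, and $(\lambda,\tau)$ has type $(a,a+b)$.
\end{lemma}

\begin{proof}
View $H$ as a thin neighborhood of the wedge. We may take its ball to be a small vertical box around the vertex, with the four strands leaving through the bottom. The braid group on four strands acts transitively on slopes. Hence the theta curve of $\{\lambda,\rho,\tau\}$ can be taken to meet the box in a four-strand braid surmounted by two caps, whose tops $z$ and $z'$ are joined by a level edge $e_\tau$. Outside the box, $e_\rho$ follows the old loop $K_\lambda$ and $e_\lambda$ follows the old loop $K_\rho$. So $e_\rho$ has $a$ minima and $e_\lambda$ has $b$.

Slide the end of $e_\tau$ at $z'$ along $e_\lambda$ to $z$, and tilt $e_\tau$ so that it descends from $z$. The point $z'$ becomes an ordinary maximum, and we obtain the wedge of $(\tau,\rho)$, with all four ends descending from $z$. Its loop $K_\tau=e_\lambda\cup e_\rho$ has $a+b$ minima. Its loop $K_\rho$ consists of $e_\tau$ and a parallel copy of $e_\lambda$, and has $b$ minima. The second assertion is symmetric.
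\end{proof}

\begin{proposition}
We have $\br_1(K)\le\omega(\tau_n)$, and hence $r(K)\ge3^{\br_1(K)}$.
\end{proposition}

\begin{proof}
Suppose first that $\mu_n$ contains a primitive disk. Applying Lemma \ref{lem:start} to the pair formed by $\tau_n$ and the other disk of $\mu_n$ gives $\br_1(K)=1$.

Otherwise, let $i$ be the first index for which $\mu_i$ contains no primitive disk. No $\tau_j$ is primitive, since $r(\tau_j)>1$. Therefore $i\ge2$, the disk $\sigma_i$ is primitive, and $\mu_i=\{\tau_{i-2},\tau_{i-1}\}$. By Lemma \ref{lem:start} this pair has type $(1,1)$. Both of its disks have weight $1$, because $\lambda_1,\ldots,\lambda_{i-1}$ lie in $\mu_0$. By Lemma \ref{lem:step} and induction, each later pair has the type given by its weights. A final application of that lemma gives $\br_1(K_{\tau_n})\le\omega(\tau_n)$.
\end{proof}

\begin{remark}
For the index $i$ in this proof, \eqref{eq:growth} gives $r(\tau_i)\ge5\cdot3+5-1=19$. Thus every tunnel number one knot with $r(K)\le17$ is a $(1,1)$ knot.
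\end{remark}

\subsection{Depth}
The Pell numbers arise here just as they do in the minimum bridge number theorem of \cite{CM2}.

\begin{proposition}\label{prop:depth}
If $\tau_n$ has depth $d$, then $\omega(\tau_n)\ge P_d$, and hence $r(K)\ge3^{P_d}$.
\end{proposition}

\begin{proof}
Define $\delta=0$ on $\mu_0$, and let $\delta(\tau_i)$ be one more than the smaller value of $\delta$ on $\mu_i$. Since $\tau_i$ is disjoint from $\mu_i$, its depth is at most $\delta(\tau_i)$. It suffices to show that $\omega(\tau_i)\ge P_{\delta(\tau_i)}$, which is clear for $i=0$. We claim that for $i\ge1$ the disks of $\mu_i$ can be ordered so that, for some $k$, one of the following holds:
\begin{enumerate}
\item[(a)] their values of $\delta$ are $(k,k+1)$, and their weights are at least $(P_k,\,P_{k+1})$;
\item[(b)] their values of $\delta$ are $(k,k)$ with $k\geq 1$, and their weights are at least $(P_k,\,P_k+P_{k-1})$.
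\end{enumerate}
The pair $\mu_1$ satisfies (a) with $k=0$. In either case $\delta(\tau_i)=k+1$. In case (a) we have $\omega(\tau_i)\ge P_{k+1}+P_k$. So $\mu_{i+1}$ satisfies (a) for $k$ if it retains the first disk, and (b) for $k+1$ if it retains the second. In case (b) we have $\omega(\tau_i)\ge2P_k+P_{k-1}=P_{k+1}$, and $\mu_{i+1}$ satisfies (a) for $k$. This proves the claim, and along the way we have seen that $\omega(\tau_i)\ge P_{k+1}$.
\end{proof}

This completes the proof of Theorem \ref{thm:bounds}.

\section{Torus knots}\label{sec:torus}

In this section we return to torus knots and prove Proposition \ref{prop:sharp}.

\subsection{The Euclidean algorithm}
For a primitive vector $v\in\ZZ^2$, let $K_v$ be the torus knot of class $v$. If $v,w$ is a basis, the curves $K_v$ and $K_w$ on the unknotted torus meet in one point. Removing a ball around this point leaves a tangle whose arcs close up to $K_v$ and $K_w$. The two smoothings of the intersection point give $K_{v+w}$ and $K_{v-w}$. Theorem \ref{thm:fricke} thus becomes
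$$r(K_{v+w})+r(K_{v-w})\ \ge\ r(K_v)\,u(K_w).$$

\begin{example}
For $v=(3,2)$ and $w=(1,1)$ this reads $5+1\ge3\cdot2$, so equality can occur when $A$ is knotted.
\end{example}

A neighborhood of $K_v\cup K_w$ is an unknotted handlebody, and the resulting tunnel of $K_{v+w}$ is called its \emph{middle tunnel}. Its cabling sequence is determined in \cite{CM3}: at each step, the pair consists of the middle tunnels of the two Farey parents. In particular \cite{CM2}, the middle tunnel of $T(m,n)$ has depth $d$ when
\begin{equation}\label{eq:pell}
(m,n)=(P_{d+1}+P_d,\ P_{d+1}).
\end{equation}
For $d=1,2,3,4$ these are the knots $T(3,2)$, $T(7,5)$, $T(17,12)$ and $T(41,29)$.

\subsection{An upper bound}

\begin{lemma}\label{lem:upper}
For $\FF=\QQ$ and coprime $m>n\ge2$, we have $r(T(m,n))\le3^{m+n}$.
\end{lemma}

\begin{proof}
The spectral sequence of \cite{R2} gives $r(T(m,n))\le\dim\hH_{T(m,n)}$, where $\hH$ is the reduced HOMFLY homology. Let $\hh$ be the reflection representation of $S_n$. By \cite{Me,Ma}, together with the formula for hook multiplicities in \cite[Sec.~3]{GORS},
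$$\dim\hH_{T(m,n)}=\sum_{k=0}^{n-1}\dim\Hom_{S_n}(\Lambda^k\hh,L_{m/n})=\sum_{k=0}^{n-1}\frac{m+n-k-1}{mn}\binom{m+n-k-2}{k,\ m-k-1,\ n-k-1}.$$
The fraction is at most $1$, and the trinomial coefficient is at most $3^{m+n-k-2}$. Summing over $k$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
The lower bound is Proposition \ref{prop:depth}. For the upper bound, apply Lemma \ref{lem:upper} to the knot \eqref{eq:pell}, for which $m+n=2P_{d+1}+P_d=P_{d+2}$.
\end{proof}

\begin{remark}
The knot Floer homology of $T(m,n)$ has rank at most $(m-1)(n-1)+1$, which for the knots \eqref{eq:pell} is only singly exponential in $d$. Thus the depth bound of Theorem \ref{thm:bounds} has no analogue in knot Floer homology.
\end{remark}

\end{document}
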